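\documentclass[12pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{cite}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{remark}{Remark}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mc}[1]{\mathcal{#1}}

\begin{document}
\title{A Short Proof of the Han--Kobayashi Inner Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Han--Kobayashi inner bound for the two-user discrete memoryless interference channel is described by seven inequalities. Kolte, \"Ozg\"ur and Permuter achieved it with a multicoding scheme, which they extended to a state-dependent Z-interference channel. In this paper, we prove the bound using only the union bound, Markov's inequality and the law of large numbers. Messages are assigned cyclically to cloud centers, and the analysis is valid for every real value of the two cloud rates. The seven inequalities then consist of two decoding conditions, three conditions that an interval is nonempty, and two conditions that a pair of intervals meet. No covering or packing lemma is used, and no redundant inequality arises. We also give short self-contained proofs of the inner bound for the state-dependent Z-interference channel and of its capacity region in the injective deterministic case.
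\end{abstract}

\section{Introduction}
In a discrete memoryless interference channel (DM-IC), two senders share a medium and each addresses its own receiver. The basic achievability result for this channel is the inner bound of Han and Kobayashi \cite{HK}. It equals the capacity region in many special cases \cite[Ch.~6]{EK}, though not in general \cite{NXY}. The usual proof of its compact form has three stages. Each message is split into a common and a private part, and a superposition code is analyzed by joint typicality \cite{CMG}. Fourier--Motzkin elimination and the removal of redundant constraints then leave nine inequalities \cite{KH}. Finally, two of the nine are removed by a separate argument that changes the input distribution \cite{CMGE}.

Kolte, \"Ozg\"ur and Permuter \cite{KOP} observed that the auxiliary codewords need not carry a designated part of the message. Their multicoding scheme reaches the seven inequalities without changing the distribution. Its analysis uses the mutual covering, conditional typicality and packing lemmas and a multivariate packing lemma, and then eliminates four auxiliary rates from fourteen constraints. Other proofs use a general network coding theorem followed by elimination \cite{LC}, sliding-window superposition coding \cite{WKCPS}, or hash functions and constrained random number generators \cite{Mur}. The last of these also avoids rate-splitting.

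Our main contribution is a proof that needs neither the multicoding of \cite{KOP} nor the redundancy arguments of the usual approach. We take the superposition code of \cite{CMG} and, following \cite{KOP}, do not tie the number of cloud centers to the number of messages. Message $m$ is attached to cloud $m\bmod N$, where $N=\lceil 2^{n\rho}\rceil$. The new observation is that the competitors of the transmitted message can be counted by bounds that hold for every real $\rho$, even when $\rho$ is negative or exceeds the message rate. With no range imposed on the cloud rates, the decoding conditions reduce to a statement about three intervals, and that statement is exactly the Han--Kobayashi region.

We then consider the Z-interference channel with a state known noncausally at the interfering transmitter, for which \cite{KOP} gives an inner bound and, in the injective deterministic case, the capacity region. Here we combine the same counting with the random binning method of Yassaee, Aref and Gohari \cite{OSRB,OSRB2,YAG}. The two auxiliary rates can be written down at the outset, so nothing has to be eliminated. All three theorems in this paper are known, and only the proofs are at issue. We do not revisit the cribbing results, examples or further extensions in \cite{KOP}.

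\subsection*{Organization}
Section~\ref{sec:model} fixes the notation and the channel models. Section~\ref{sec:hk} proves the Han--Kobayashi bound, and Section~\ref{sec:state} treats the state-dependent channel. These two sections can be read independently. Section~\ref{sec:disc} compares the argument with earlier ones.

\section{Model}\label{sec:model}
All alphabets are finite, logarithms are to base 2, and $[N]$ denotes $\{0,1,\dots,N-1\}$. Boldface letters are sequences of length $n$. Once a joint pmf $p$ is fixed, we write $p(\bm a|\bm b)=\prod_{i=1}^n p(a_i|b_i)$. If $(\bm A,\bm B)$ is i.i.d.\ according to $p$, the weak law of large numbers gives
\begin{equation}\label{eq:lln}
p(\bm A|\bm B)=2^{-n(H(A|B)+o(1))},
\end{equation}
where $o(1)$ denotes a term that tends to zero in probability. Index sets will have sizes of the form $\lceil 2^{nr}\rceil$, for which
\begin{equation}\label{eq:ceil}
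\lceil 2^{nr}\rceil-1<2^{nr}\le\lceil 2^{nr}\rceil\qquad\text{for every real } r.
\end{equation}

\subsection{Canonical Interference Channel}
The channel is memoryless with transition pmf $p(y_1,y_2|x_1,x_2)$. The two messages are independent, and message $j$ is uniform on $[M_j]$, where $M_j=\lceil 2^{nR_j}\rceil$. A code consists of encoders $[M_j]\to\mc X_j^n$ and decoders $\mc Y_j^n\to[M_j]$ for $j=1,2$. A pair $(R_1,R_2)$ of nonnegative rates is \emph{achievable} if some sequence of codes makes both average error probabilities vanish as $n\to\infty$. The closure of the set of achievable pairs is the capacity region.

\subsection{State-Dependent Z-Interference Channel}
The state-dependent Z-interference channel (S-D Z-IC) has transition pmf $p(y_1|x_1,s)p(y_2|x_1,x_2,s)$. The state is i.i.d.\ according to $p(s)$ and independent of the messages. Encoder~1 sees the whole state sequence, so it is a map $[M_1]\times\mc S^n\to\mc X_1^n$. The other definitions are unchanged.

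The channel is \emph{injective deterministic} if
\[
Y_1=y_1(X_1,S),\qquad T_1=t_1(X_1,S),\qquad Y_2=y_2(X_2,T_1),
\]
where $y_2(x_2,\cdot)$ is one-to-one for every $x_2$.

\section{Canonical Interference Channel}\label{sec:hk}

\subsection{Preliminaries}
Given a pmf $p(q)p(u_1,x_1|q)p(u_2,x_2|q)$, define for $\{j,k\}=\{1,2\}$
\begin{align*}
a_j&=I(X_j;Y_j|U_1,U_2,Q), & b_j&=I(X_j,U_k;Y_j|U_j,Q),\\
c_j&=I(X_j;Y_j|U_k,Q), & d_j&=I(X_j,U_k;Y_j|Q).
\end{align*}

\begin{thm}[Han--Kobayashi Region]\label{thm:hk}
For any DM-IC and any such pmf, every rate pair satisfying the following inequalities is achievable:
\begin{gather}
R_1<c_1,\qquad R_2<c_2,\label{eq:single}\\
R_1+R_2<\min\{a_1+d_2,\ a_2+d_1,\ b_1+b_2\},\label{eq:sum}\\
2R_1+R_2<a_1+b_2+d_1,\qquad R_1+2R_2<a_2+b_1+d_2.\label{eq:weighted}
\end{gather}
\end{thm}

This is \cite[Theorem~1]{KOP}. We allow $U_1$, $U_2$ and $Q$ to have arbitrary finite alphabets, which includes the alphabet sizes stated there.

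\subsection{Outline of the achievability scheme}
Each encoder deals its messages in turn to a set of cloud centers. Each decoder looks for the codeword of its own sender and the cloud center of the other sender that together best explain its output. A wrong candidate may share either, both or neither of the two cloud centers in use. This gives four conditions per decoder, and we finish by choosing cloud rates that meet all eight.

\subsection{Achievability scheme}
Fix the pmf and two real numbers $\rho_1,\rho_2$, and let $N_j=\lceil 2^{n\rho_j}\rceil$.

\subsubsection*{Codebook Generation}
Draw $\bm q$ from $p(\bm q)$. Then, for $j=1,2$, using fresh randomness for every draw:
\begin{itemize}
\item for each $l\in[N_j]$, draw a cloud center $\bm u_j(l)$ from $p(\bm u_j|\bm q)$;
\item for each $m\in[M_j]$, draw a codeword $\bm x_j(m)$ from $p(\bm x_j|\bm u_j(m\bmod N_j),\bm q)$.
\end{itemize}

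\subsubsection*{Encoding}
Encoder $j$ sends $\bm x_j(m_j)$ when its message is $m_j$.

\subsubsection*{Decoding}
Decoder 1 finds a pair $(m,l)\in[M_1]\times[N_2]$ with the largest \emph{score}
\[
p(\bm y_1|\bm x_1(m),\bm u_2(l),\bm q)
\]
and outputs $m$. Decoder 2 does the same with the users interchanged.

\subsubsection*{Probability of Error}
Fix the messages $(m_1,m_2)$ and let $l_j=m_j\bmod N_j$. Let
\[
\bm Z=(\bm Q,\bm U_1,\bm U_2,\bm X_1,\bm X_2,\bm Y_1,\bm Y_2)
\]
collect the time-sharing sequence, the cloud centers and codewords in use, and the outputs. Over the random code and the channel, $\bm Z$ is i.i.d.\ according to $p$.

Call $(m,l)$ a \emph{rival} if $m\ne m_1$. Decoder 1 can err only if some rival scores at least as much as $(m_1,l_2)$. We sort the rivals by the part $\bm C$ of $(\bm Q,\bm U_1,\bm U_2)$ that they share with $(m_1,l_2)$:
\[
\renewcommand{\arraystretch}{1.25}
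\begin{array}{cc|c|l|c}
m\bmod N_1 & l & C & \text{number of rivals} & I(X_1,U_2;Y_1|C)\\ \hline
=l_1 & =l_2 & (Q,U_1,U_2) & \le 2^{n(R_1-\rho_1)} & a_1\\
=l_1 & \ne l_2 & (Q,U_1) & \le 2^{n(R_1-\rho_1+\rho_2)} & b_1\\
\ne l_1 & =l_2 & (Q,U_2) & \le 2^{nR_1} & c_1\\
\ne l_1 & \ne l_2 & Q & \le 2^{n(R_1+\rho_2)} & d_1
\end{array}
\]
To check the counts, note that the messages of one cloud are spaced $N_1$ apart between $0$ and $M_1-1$. Hence $m_1$ shares its cloud with at most $(M_1-1)/N_1$ other messages. There are $M_1-1$ other messages in all, and $N_2-1$ indices $l\neq l_2$. The four bounds now follow from \eqref{eq:ceil}, for all real $\rho_1,\rho_2$.

Given $\bm Z$, the pair $(\bm x_1(m),\bm u_2(l))$ of a rival has pmf $p(\bm x_1,\bm u_2|\bm C)$. Since $U_1-(X_1,U_2,Q)-Y_1$ is a Markov chain, the mean score of the rival is
\[
\sum_{\bm x_1,\bm u_2}p(\bm x_1,\bm u_2|\bm C)\,p(\bm Y_1|\bm x_1,\bm u_2,\bm Q)=p(\bm Y_1|\bm C).
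\]
By Markov's inequality, the conditional probability that it scores at least as much as $(m_1,l_2)$ is at most
\begin{equation}\label{eq:markov}
\frac{p(\bm Y_1|\bm C)}{p(\bm Y_1|\bm X_1,\bm U_2,\bm Q)}=2^{-n(I(X_1,U_2;Y_1|C)+o(1))},
\end{equation}
where we used \eqref{eq:lln} and the same Markov chain. This bound is common to all rivals in a row of the table. By the union bound, the error probability of decoder 1 given $\bm Z$ tends to zero in probability if
\begin{equation}\label{eq:four}
R_1-\rho_1<a_1,\qquad R_1-\rho_1+\rho_2<b_1,\qquad R_1<c_1,\qquad R_1+\rho_2<d_1.
\end{equation}
As it is at most 1, its expectation tends to zero too. The convergence is uniform in $(m_1,m_2)$, since neither the bound nor the law of $\bm Z$ depends on them. Decoder 2 requires \eqref{eq:four} with the users interchanged.

It remains to choose $\rho_1$ and $\rho_2$. Two of the eight conditions are \eqref{eq:single}. The other six read
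\begin{equation}\label{eq:intervals}
\begin{aligned}
\rho_1&\in\mc I_1=(R_1-a_1,\ d_2-R_2),\\
\rho_2&\in\mc I_2=(R_2-a_2,\ d_1-R_1),\\
\rho_1-\rho_2&\in\mc J=(R_1-b_1,\ b_2-R_2).
\end{aligned}
\end{equation}
The three bounds in \eqref{eq:sum} say that these three open intervals are nonempty. As $\rho_1$ and $\rho_2$ range over $\mc I_1$ and $\mc I_2$, their difference ranges over
\[
\mc I_1-\mc I_2=(2R_1-a_1-d_1,\ a_2+d_2-2R_2).
\]
The two bounds in \eqref{eq:weighted} say that each of $\mc I_1-\mc I_2$ and $\mc J$ begins before the other ends. These intervals therefore meet, and \eqref{eq:intervals} has a solution. For this solution, the sum of the two error probabilities vanishes on average over the code, and hence for some sequence of codes. This proves Theorem~\ref{thm:hk}.\hfill$\blacksquare$

\section{State-Dependent Interference Channels}\label{sec:state}
We now turn to the S-D Z-IC. The decoders are analyzed as before, and the presence of the state costs one more expectation.

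\subsection{Results for the State-Dependent Channel}
The following two statements are \cite[Theorems~2 and~3]{KOP}.

\begin{thm}\label{thm:inner}
For any S-D Z-IC and any pmf $p(q)p(u,v|s,q)p(x_1|u,v,s,q)p(x_2|q)$, every rate pair satisfying the following inequalities is achievable:
\begin{equation}\label{eq:inner}
\begin{aligned}
R_1&<I(U;Y_1|Q)-I(U;S|Q),\\
R_2&<I(X_2;Y_2|V,Q),\\
R_2&<I(V,X_2;Y_2|Q)-I(V;S|Q),\\
R_1+R_2&<I(U;Y_1|Q)+I(V,X_2;Y_2|Q)-I(U;S|Q)-I(U,S;V|Q).
\end{aligned}
\end{equation}
\end{thm}

\begin{thm}\label{thm:cap}
A rate pair lies in the capacity region of the injective deterministic S-D Z-IC if and only if
\begin{equation}\label{eq:cap}
\begin{aligned}
R_1&\le H(Y_1|S,Q),\\
R_2&\le H(Y_2|T_1,Q),\\
R_2&\le H(Y_2|Q)-I(T_1;S|Q),\\
R_1+R_2&\le H(Y_1|T_1,S,Q)+H(Y_2|Q)-I(T_1;S|Q)
\end{aligned}
\end{equation}
for some pmf $p(q)p(x_1|s,q)p(x_2|q)$ with $|\mc Q|\le4$.
\end{thm}

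\subsection{Proof of Theorem~\ref{thm:inner}}
An i.i.d.\ sequence $\bm Q$ is again part of the code. Throughout this subsection, all pmfs and information quantities are conditioned on $\bm Q$ or $Q$, which we omit from the notation. Put
\[
\lambda=R_1+H(U|Y_1)+\delta,\qquad \rho=R_2+H(V)-I(V,X_2;Y_2)+\delta.
\]
For small enough $\delta>0$, the first, third and fourth bounds in \eqref{eq:inner} give, respectively,
\begin{equation}\label{eq:bins}
\lambda<H(U|S),\qquad \rho<H(V|S),\qquad \lambda+\rho<H(U,V|S).
\end{equation}
Let $L=\lceil2^{n\lambda}\rceil$ and $N=\lceil2^{n\rho}\rceil$. Note that $L\ge M_1$, and that $\rho$ may be negative.

\subsubsection*{Codebook Generation}
Independently draw uniformly random functions $f:\mc U^n\to[L]$ and $h:\mc V^n\to[N]$, and codewords $\bm x_2(m)$, $m\in[M_2]$, from $p(\bm x_2)$.

\subsubsection*{Encoding}
\begin{itemize}
\item Given $m_1$ and $\bm s$, encoder 1 draws $(\bm u,\bm v)$ from $p(\bm u,\bm v|\bm s)$ conditioned on the set
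\[
\mc G=\{(\bm u,\bm v):f(\bm u)=m_1,\ h(\bm v)=0\},
\]
and sends a sequence drawn from $p(\bm x_1|\bm u,\bm v,\bm s)$. If $p(\mc G|\bm s)=0$, it sends a fixed sequence and we count an error.
\item Encoder 2 sends $\bm x_2(m_2)$.
\end{itemize}
The draws of encoder 1 can be made in advance for every $(m_1,\bm s)$, so we are averaging over deterministic encoders.

\subsubsection*{Decoding}
\begin{itemize}
\item Decoder 1 maximizes $p(\bm u|\bm y_1)$ over the $\bm u$ with $f(\bm u)\in[M_1]$, and outputs $f(\bm u)$.
\item Decoder 2 maximizes the score $p(\bm v)p(\bm y_2|\bm v,\bm x_2(m))\one\{h(\bm v)=0\}$ over $(m,\bm v)$, and outputs $m$.
\end{itemize}

\subsubsection*{Probability of Error}
Fix $(m_1,m_2)$, and let $\mc D$ be the event that no error occurs. We compare the scheme with a second experiment, whose probabilities and expectations we denote by $\PP_*$ and $\EE_*$. In it, $\bm Z=(\bm Q,\bm S,\bm U,\bm V,\bm X_1,\bm X_2,\bm Y_1,\bm Y_2)$ is first drawn i.i.d.\ from $p$. Then $f$, $h$ and the codewords are drawn as above, except that we set
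\[
f(\bm U)=m_1,\qquad h(\bm V)=0,\qquad \bm x_2(m_2)=\bm X_2.
\]
The two experiments differ only in the pmf of $(f,h,\bm U,\bm V)$ given $\bm S$. With $\pi$ the uniform pmf of $(f,h)$, it equals $\pi(f,h)p(\bm u,\bm v|\bm s)\one\{(\bm u,\bm v)\in\mc G\}$ multiplied by $1/p(\mc G|\bm s)$ in the scheme, and by $LN$ in the second experiment. Therefore
\[
\PP(\mc D)=\EE_*[\one_{\mc D}/A],\qquad\text{where } A=LN\,p(\mc G|\bm S).
\]
Since $1/A\ge2-A$ for $A>0$, we have $\one_{\mc D}/A\ge 2\cdot\one_{\mc D}-A$. Conditioning on $\bm Z$ gives
\begin{equation}\label{eq:success}
\PP(\mc D)\ge\EE_*\Big[\big(2\PP_*(\mc D|\bm Z)-\EE_*[A|\bm Z]\big)^+\Big],
\end{equation}
where $x^+=\max\{x,0\}$. We estimate the terms using \eqref{eq:lln} and \eqref{eq:ceil}.
\begin{itemize}
\item \emph{Encoder 1.} Given $\bm Z$, a pair $(\bm u,\bm v)$ belongs to $\mc G$ with probability
\[
\frac{1+(L-1)\one\{\bm u=\bm U\}}{L}\cdot\frac{1+(N-1)\one\{\bm v=\bm V\}}{N}.
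\]
Summing against $p(\bm u,\bm v|\bm S)$, we obtain
\[
\EE_*[A|\bm Z]=1+(L-1)p(\bm U|\bm S)+(N-1)p(\bm V|\bm S)+(L-1)(N-1)p(\bm U,\bm V|\bm S),
\]
which is $1+o(1)$ by \eqref{eq:bins}.

\item \emph{Decoder 1.} At most $1/p(\bm U|\bm Y_1)$ sequences $\bm u\ne\bm U$ satisfy $p(\bm u|\bm Y_1)\ge p(\bm U|\bm Y_1)$. Each is mapped by $f$ to a wrong message with probability $(M_1-1)/L$. The error probability given $\bm Z$ is thus at most
\[
\frac{M_1-1}{L\,p(\bm U|\bm Y_1)}\le2^{-n(\delta+o(1))}.
\]

\item \emph{Decoder 2.} Fix $m\ne m_2$. Since $X_2$ is independent of $V$, the score of $(m,\bm V)$ has conditional mean $p(\bm V)p(\bm Y_2|\bm V)$. The scores of the pairs $(m,\bm v)$ with $\bm v\ne\bm V$ have total conditional mean at most $p(\bm Y_2)/N$. By Markov's inequality, the error probability given $\bm Z$ is at most
\[
(M_2-1)\,\frac{p(\bm V)p(\bm Y_2|\bm V)+p(\bm Y_2)/N}{p(\bm V)p(\bm Y_2|\bm V,\bm X_2)}
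\le2^{n(R_2-I(X_2;Y_2|V)+o(1))}+2^{-n(\delta+o(1))},
\]
which is $o(1)$ by the second bound in \eqref{eq:inner}.
\end{itemize}
The nonnegative random variable in \eqref{eq:success} therefore tends to 1 in probability. Hence $\PP(\mc D)\to1$, uniformly in the messages, and a good sequence of codes exists.\hfill$\blacksquare$

\begin{remark}\label{rem:neg}
The proof did not use the signs of $R_1$ and $R_2$. A negative $R_j$ gives $M_j=1$, as does $R_j=0$. Thus $(R_1^+,R_2^+)$ is achievable whenever the real pair $(R_1,R_2)$ satisfies \eqref{eq:inner}.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:cap}}
The choice of auxiliaries and the converse are those of \cite{KOP}, with the converse condensed.

For achievability, take $U=Y_1$ and $V=T_1$, which is allowed because both are functions of $(X_1,S)$. The right sides of \eqref{eq:inner} become those of \eqref{eq:cap}. If $(R_1,R_2)$ satisfies \eqref{eq:cap}, apply Remark~\ref{rem:neg} to $(R_1-\epsilon,R_2-\epsilon)$ and let $\epsilon\downarrow0$.

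For the converse, consider a sequence of codes with vanishing error probabilities. Boldface letters now denote the sequences produced by the code. Let $Q$ be an independent uniform time index, and let $S,X_1,X_2,T_1,Y_1,Y_2$ be the symbols at time $Q$. Then $(Q,S,X_1,X_2)$ has a pmf of the form $p(q)p(s)p(x_1|s,q)p(x_2|q)$. Message 1 is independent of $\bm S$, so Fano's inequality gives, for some $\epsilon_n\to0$,
\[
n(R_1-\epsilon_n)\le H(\bm Y_1|\bm S),\qquad n(R_2-\epsilon_n)\le I(\bm X_2;\bm Y_2).
\]
Since $\bm X_2$ is independent of $\bm T_1$, the first two bounds in \eqref{eq:cap} follow from
\[
H(\bm Y_1|\bm S)\le nH(Y_1|S,Q),\qquad I(\bm X_2;\bm Y_2)\le H(\bm Y_2|\bm T_1)\le nH(Y_2|T_1,Q).
\]
Injectivity gives $H(\bm Y_2|\bm X_2)=H(\bm T_1)=I(\bm T_1;\bm S)+H(\bm T_1|\bm S)$. Also $I(\bm T_1;\bm S)\ge nI(T_1;S|Q)$, because the state is i.i.d. Hence
\begin{align*}
I(\bm X_2;\bm Y_2)&\le nH(Y_2|Q)-nI(T_1;S|Q)-H(\bm T_1|\bm S),\\
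H(\bm Y_1|\bm S)&\le nH(Y_1|T_1,S,Q)+H(\bm T_1|\bm S),
\end{align*}
where the second line follows from the chain rule. The first line yields the third bound, and the sum of the two lines yields the fourth. So $(R_1-\epsilon_n,R_2-\epsilon_n)$ satisfies \eqref{eq:cap}.

The vector of right sides of \eqref{eq:cap} is the average over $Q$ of a continuous $\mathbb R^4$-valued function of $(p(x_1|s),p(x_2))$, and the set of such pairs is compact and connected. By the Fenchel--Eggleston--Carath\'eodory theorem \cite[App.~A]{EK}, a point in the convex hull of a compact connected subset of $\mathbb R^d$ is a convex combination of at most $d$ of its points. We may therefore take $|\mc Q|\le4$. The pmfs with $|\mc Q|\le 4$ form a compact set, and letting $n\to\infty$ along a convergent subsequence completes the proof.\hfill$\blacksquare$

\section{Discussion}\label{sec:disc}
The system \eqref{eq:intervals} shows where the extra work in the usual proof comes from. If $\rho_j$ is the rate of a common part of the message, one must add the constraints $0\le\rho_j\le R_j$. Then \eqref{eq:intervals} forces
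\[
R_1-a_1<\rho_1<\rho_2+b_2-R_2\le b_2,
\]
so that $R_1<a_1+b_2$, and likewise $R_2<a_2+b_1$. These are the two inequalities removed in \cite{CMGE}, and for a fixed pmf they are not redundant. For example, let $Y_1=(X_1,X_2)$ and $Y_2=X_2$, with uniform binary inputs, $U_j=X_j$ and $Q$ constant. Theorem~\ref{thm:hk} gives the triangle $R_1+R_2<1$, whereas $a_1+b_2=0$. In our code, $\rho_j>R_j$ only means that no two messages share a cloud, and $\rho_j<0$ only means that there is a single cloud. The affected rows of the table then contain no rivals, so their counts remain valid upper bounds however small they become.

The freedom to have more auxiliary codewords than messages is already present in \cite{KOP}, where it is also noted that a pruned multicodebook has a superposition structure. Section~\ref{sec:hk} obtains this freedom from the superposition code directly. The search at the encoder then disappears, together with its covering lemma and two of the four auxiliary rates. Allowing negative cloud rates removes the remaining side constraints, which is why no inequality among $a_j,b_j,c_j,d_j$ is ever needed. Sign constraints on split rates have also been relaxed for broadcast channels, by the different means of block Markov coding \cite{SPD}.

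The probabilistic steps are standard. Taking a union bound after conditioning on the transmitted and received sequences is the idea of the random coding union bound \cite{PPV}, and the mean score behind \eqref{eq:markov} is computed as in \cite{YAG}. In Section~\ref{sec:state}, the encoder that samples conditionally on random bin indices comes from \cite{OSRB,OSRB2}, and \eqref{eq:success} is a variant of the convexity step in \cite{YAG}.

\end{document}
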